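\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[Monogamy of entanglement without symmetry]{The optimal rate for monogamy of entanglement without permutation symmetry}
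\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any state of $N$ quantum systems of dimension $d$, the $k$-body marginals are on average within trace distance $O(d^2 k^4 / N)$ of the fully separable states.
No symmetry is assumed, and the rate $1/N$ is optimal.
We obtain this from a lower bound of sharp G\aa rding type for averages of entanglement witnesses.
\end{abstract}

\maketitle

\section*{Introduction}

Entanglement cannot be shared freely: in a state of many particles, most small groups of particles are almost unentangled.
This is well understood for states which are invariant under permutations.
Koashi, Bu\v{z}ek and Imoto showed that two out of $N$ qubits in a symmetric state have concurrence at most $2/N$ \cite{kbi00}.
More generally, by the finite quantum de Finetti theorem, $k$ out of $N$ particles of dimension $d$ are within trace distance $O(d^2 k / N)$ of a fully separable state \cite{ckmr07}, see also \cite{kore05, nop09}.

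It is a basic question whether this decay is due to monogamy alone, or whether it depends on the symmetry.
For pairs of qubits, the role of the symmetry assumption was already questioned in \cite{dewo01}.
To our knowledge, all the general estimates in the literature stop at the rate $N^{-1/2}$.
For pairs, this is what follows from the Coffman--Kundu--Wootters inequality \cite{ckw00, osve06} and from the faithfulness of squashed entanglement \cite{bcy11}.
For arbitrary $k$, it is the rate in the de Finetti theorem without symmetry of Brand\~ao and Harrow \cite{brha16}, which is the result closest to ours.
Here we settle the question for the trace distance: the correct rate is $1/N$, for all $d$ and $k$.

The problem does not reduce to the symmetric one.
Averaging a state over permutations controls the entanglement of the average marginal, which can vanish even when the average entanglement does not.
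One can prevent this by attaching a label to each particle, but then the local dimension becomes $N d$ and the symmetric theorem gives nothing.
Entropic methods lose a square root in Pinsker's inequality.

We work instead with the dual problem, which asks for a lower bound on an average of entanglement witnesses.
Our first result, Theorem~\ref{thm:garding}, says that such an average is bounded below by $-O(1/N)$.
It is analogous to the sharp G\aa rding inequality \cite{hor66, lani66}, with $1/N$ in the role of Planck's constant.
The main difficulty is that the commutators which occur in the proof involve more particles than the original witnesses, so that an induction on $k$ is not available.
We treat all values of $k$ at once, and show that the best constant $M$ satisfies $M \leq \mathrm{const} \cdot d \sqrt{M}$.

Our second result, Theorem~\ref{thm:monogamy}, is the resulting bound for states.
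It implies that
\[
\binom{N}{k}^{-1} \sum_{|S| = k} \ \min_{\sigma \in \Sep(S)} \| \rho_S - \sigma \|_1 \leq C \, \frac{d^2 k^4}{N}
\]
for every state $\rho$ on $(\bbC^d)^{\otimes N}$, with $C$ an absolute constant.
Each marginal is compared with its own closest separable state, whereas the approximations in \cite{brha16} come from a common decomposition of $\rho$.

The dependence on $N$ cannot be improved.
We do not determine the best dependence on the other two parameters, for which our examples give the lower bounds $d$ and $k^2$.
Also, since the concurrence is not Lipschitz for the trace norm, our theorem does not decide whether the precise bound $2/N$ of \cite{kbi00} holds without symmetry.

Section~\ref{sec:prelim} fixes the notation and recalls the duality between separable states and witnesses.
Section~\ref{sec:stars} introduces the Hamiltonians to be studied.
In Section~\ref{sec:commutators} we estimate their iterated commutators, and in Section~\ref{sec:energy} we deduce the first result.
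Section~\ref{sec:marginals} contains the second result and the proof of its optimality.
Two elementary computations are postponed to Appendices~\ref{sec:overlaps} and~\ref{sec:parts}.

\section{Notations and preliminaries}
\label{sec:prelim}

This section collects the few facts about separability that we need.
All Hilbert spaces are finite-dimensional, and inner products are conjugate-linear in the first variable.
We write $\langle K \rangle_\psi := \langle \psi, K \psi \rangle$, also when $\psi$ is not a unit vector, and $[n] := \{1, \dots, n\}$.

\subsection{States and marginals}

Fix $d \geq 2$.
For a finite set of sites $S$ we put $\calH_S := \bigotimes_{i \in S} \bbC^d$.
An operator on $\calH_S$ is identified with its extension by the identity to any larger set of sites, and is then said to be \emph{supported in $S$}.
By a \emph{product vector} we mean a vector $\xi = \bigotimes_i \xi_i$ in which every $\xi_i \in \bbC^d$ has norm one.

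The set $\Sep(S)$ of \emph{fully separable states} is the convex hull of the projections onto the product vectors of $\calH_S$.
For a state $\rho$ on $\calH_S$ we set
\[
\delta(\rho) := \min_{\sigma \in \Sep(S)} \| \rho - \sigma \|_1.
\]
The marginal of a state $\rho$ on a subset $S$ of its sites is denoted by $\rho_S$.

\subsection{Witnesses}

We use the following normalization of a standard notion \cite{hhh96}.

\begin{definition}
A \emph{witness} is a Hermitian operator $W$ such that $\| W \| \leq 1$ and $\langle W \rangle_\xi \geq 0$ for every product vector $\xi$.
\end{definition}

Witnesses form a convex set.
A witness remains a witness if we extend it by the identity, or if we take its expectation in a product vector on some of the sites.
A witness on a single site satisfies $0 \leq W \leq 1$.

\begin{lemma}
\label{lem:duality}
Let $\rho$ be a state on $\calH_S$.
Every witness $W$ on $\calH_S$ satisfies $- \tr(\rho W) \leq \delta(\rho)$, and there is one for which $- 2 \tr(\rho W) = \delta(\rho)$.
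\end{lemma}

\begin{proof}
For $\sigma \in \Sep(S)$ we have $- \tr(\rho W) \leq \tr((\sigma - \rho) W) \leq \| \rho - \sigma \|_1$, which gives the first claim.
By the minimax theorem there is a Hermitian $X$ with $\| X \| \leq 1$ such that $\delta(\rho) = c - \tr(\rho X)$, where $c := \min_{\sigma \in \Sep(S)} \tr(\sigma X)$.
Since $|c| \leq 1$, the operator $W := (X - c)/2$ is a witness with the required property.
\end{proof}

\section{Star Hamiltonians}
\label{sec:stars}

Here we introduce averages of witnesses which share a common site, together with the constant that will be estimated in the rest of the paper.

\subsection{Definition}

Let $0 \leq m \leq n$ and consider the sites $\{0\} \cup [n]$.

\begin{definition}
A \emph{star Hamiltonian} of type $(m, n)$ is an operator of the form
\[
H = \binom{n}{m}^{-1} \sum_{S \subseteq [n], \ |S| = m} W_S,
\]
where each $W_S$ is a witness supported in $\{0\} \cup S$.
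We denote by $f(m, n)$ the least number such that $H \geq - f(m, n)$ for all star Hamiltonians of this type.
\end{definition}

No relation between the different $W_S$ is assumed.
Clearly $0 \leq f(m, n) \leq 1$ and $f(0, n) = 0$.
The same numbers control averages with no distinguished site.

\begin{lemma}
\label{lem:no-centre}
Let $1 \leq m \leq n$.
For each $S \subseteq [n]$ with $|S| = m$, let $w_S$ be a witness supported in $S$.
Then
\[
\binom{n}{m}^{-1} \sum_S w_S \geq - f(m - 1, n - 1).
\]
\end{lemma}

\begin{proof}
Let $H_i$ be the average of $w_S$ over the sets containing $i$.
It is a star Hamiltonian of type $(m - 1, n - 1)$, with $i$ as the common site.
The left-hand side equals $\frac{1}{n} \sum_i H_i$.
\end{proof}

\subsection{The constant to be estimated}
\label{sec:constant}

Fix an integer $n_0 \geq 1$.
Let $M$ be the least number such that $M \geq d^2$ and
\begin{equation}
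\label{eq:def-M}
f(m, n) \leq M \frac{m^4}{n} \quad \text{for all } 1 \leq m \leq n \leq n_0.
\end{equation}
It is finite because $f \leq 1$.
Our goal is to bound it independently of $n_0$.

Until the end of Section~\ref{sec:removing} we also fix $1 \leq m \leq n \leq n_0$ and a star Hamiltonian $H$ of type $(m, n)$.
We use the abbreviations
\[
\alpha := \frac{m^2}{n}, \quad
\mu := M \frac{m^4}{n}, \quad
\varepsilon := f(m - 1, n - 1).
\]
Note that $\alpha \leq \mu$ and $H \geq - \mu$.

\subsection{Freezing the common site}

Let $x \in \bbC^d$ be a unit vector, placed at the site $0$.
We write $P$ for the projection onto $x$ at this site, and set
\[
w_S := \langle x | W_S | x \rangle, \quad
h := \langle x | H | x \rangle = \binom{n}{m}^{-1} \sum_S w_S.
\]
The dependence on $x$ is left implicit.
Each $w_S$ is a witness supported in $S$, so $h$ commutes with $P$.
We have $h \geq - \varepsilon$ by Lemma~\ref{lem:no-centre}.
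We also have $h \geq - \mu$, since $h$ is a compression of $H$.
All error terms will be measured by the operator
\begin{equation}
\label{eq:def-B}
B := (H + \mu) + (h + \mu) + \mu,
\end{equation}
in which each of the three summands is positive.

\section{Commutators of witnesses}
\label{sec:commutators}

A non-negative function with bounded second derivatives has a gradient controlled by its square root \cite{gla63}.
Hence the Poisson bracket of two such functions is controlled by their sum.
In this section we prove a version of this fact for witnesses, and use it to show that conjugation by $e^{s h}$ changes $H$ only by a small multiple of $B$.

\subsection{Overlap in one site}

The following notion behaves well under commutators.

\begin{definition}
Let $V$ be a witness and $c > 0$.
An operator $K$, not necessarily Hermitian, is \emph{$c$-dominated by $V$} if $\| K \| \leq c$ and $| \langle K \rangle_\xi | \leq c \langle V \rangle_\xi$ for every product vector $\xi$.
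\end{definition}

\begin{lemma}
\label{lem:one-site}
Suppose that $K$ is $c$-dominated by $V$, and that both are supported in $U$.
Let $W$ be a witness supported in $S$, where $|S \cap U| = 1$.
Then $[W, K]$ is $4 c$-dominated by $(V + W)/2$.
\end{lemma}

\begin{proof}
The bound on the norm is clear.
Write $S \cap U = \{j\}$ and fix a product vector $\xi$.
Taking expectations in $\xi_i$ at all the sites $i \neq j$ turns $K, V, W$ into $d \times d$ matrices $\kappa, v, w$.
Since $j$ is the only site on which both $K$ and $W$ act, we have
\[
\langle [W, K] \rangle_\xi = \langle [w, \kappa] \rangle_{\xi_j}.
\]
Moreover $0 \leq v, w \leq 1$ and $| \langle \kappa \rangle_y | \leq c \langle v \rangle_y$ for all $y \in \bbC^d$.
The real and imaginary parts of $\kappa$ therefore lie between $- c v$ and $c v$, so each has the form $c \, v^{1/2} u v^{1/2}$ with $\| u \| \leq 1$.
It follows that
\[
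\| \kappa \xi_j \|, \ \| \kappa^* \xi_j \| \leq 2 c \langle V \rangle_\xi^{1/2}, \quad
\| w \xi_j \| \leq \langle W \rangle_\xi^{1/2}.
\]
By Cauchy--Schwarz, $| \langle [W, K] \rangle_\xi | \leq 4 c \langle V \rangle_\xi^{1/2} \langle W \rangle_\xi^{1/2} \leq 4 c \langle (V + W)/2 \rangle_\xi$.
\end{proof}

\subsection{Iterated commutators}

Write $\ad_h(K) := [h, K]$.
The next proof is the place where we need \eqref{eq:def-M} for sets with more than $m$ elements.

\begin{proposition}
\label{prop:iterated}
Let $Q$ be either $1$ or $P$.
For every $r \geq 1$ and every vector $\psi$ we have
\[
| \langle \ad_h^r (Q H) \rangle_\psi | \leq 7 \, r! \, (64 \alpha)^r \langle B \rangle_\psi.
\]
\end{proposition}

\begin{proof}
Let $S_0, \dots, S_r$ be independent and uniformly distributed $m$-element subsets of $[n]$, and put $U_i := S_0 \cup \dots \cup S_i$.
Define
\[
K_0 := Q W_{S_0}, \quad
K_i := [w_{S_i}, K_{i - 1}].
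\]
Then $K_i$ is supported in $\{0\} \cup U_i$, its norm is at most $2^i$, and $\ad_h^r(Q H) = \bbE K_r$.

Let $\calC$ be the event that $S_i$ meets $U_{i - 1}$ for all $i = 1, \dots, r$.
Outside $\calC$ we have $K_r = 0$.
Let $\calG \subseteq \calC$ be the event that all these intersections have exactly one element.
By Lemma~\ref{lem:overlaps},
\begin{equation}
\label{eq:probabilities}
\bbP(\calG) \leq r! \, \alpha^r, \quad
\bbP(\calC \setminus \calG) \leq r^2 \, r! \, \alpha^{r + 1}.
\end{equation}
Since $\alpha \leq \mu \leq B$ and $r^2 \leq 4^r$, the contribution of $\calC \setminus \calG$ to $\langle \bbE K_r \rangle_\psi$ has modulus at most $r! \, (8 \alpha)^r \langle B \rangle_\psi$.

It remains to consider $\calG$, which we may assume to have positive probability.
Define the witnesses
\[
V_0 := \tfrac{1}{2} (W_{S_0} + w_{S_0}), \quad
V_i := \tfrac{1}{2} (V_{i - 1} + w_{S_i}).
\]
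We claim that $K_0$ is $2$-dominated by $V_0$.
This is clear for $Q = 1$.
For $Q = P$, write a product vector as $\xi = y \otimes \eta$, with $y$ at the site $0$.
The $d \times d$ matrix $\langle \eta | W_{S_0} | \eta \rangle$ is positive semidefinite, hence
\[
| \langle P W_{S_0} \rangle_\xi |
\leq | \langle x \otimes \eta, W_{S_0} (y \otimes \eta) \rangle |
\leq \langle w_{S_0} \rangle_\xi^{1/2} \langle W_{S_0} \rangle_\xi^{1/2}
\leq \langle V_0 \rangle_\xi.
\]
Applying Lemma~\ref{lem:one-site} repeatedly, we find that on $\calG$ the operator $K_r$ is $c_r$-dominated by $V_r$, with $c_r := 2 \cdot 4^r$.
Thus, for each $\lambda \in \bbC$ with $|\lambda| = 1$, the operator
\[
X := \frac{1}{2} V_r + \frac{1}{4 c_r} \left( \lambda K_r + \overline{\lambda} K_r^* \right)
\]
is, on the event $\calG$, a witness supported in $\{0\} \cup U_r$.

The event $\calG$ is invariant under permutations of $[n]$.
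Conditionally on $\calG$, each $S_i$ is therefore still uniform, and $U_r$ is uniform among the subsets with $l := m + r (m - 1)$ elements.
This has two consequences.
First, $\bbE[V_r \mid \calG]$ is a convex combination of $H$ and $h$, so it is at most $B$.
Second, conditioning also on $U_r$ and using that witnesses form a convex set, we see that $\bbE[X \mid \calG]$ is a star Hamiltonian of type $(l, n)$.
As $l \leq (r + 1) m$, we obtain from \eqref{eq:def-M} that
\[
\bbE[X \mid \calG] \geq - (r + 1)^4 \mu \geq - 16^r B.
\]
We evaluate this on $\psi$ and choose $\lambda$ to make $\lambda \langle \bbE[K_r \mid \calG] \rangle_\psi$ real and non-positive.
The result is
\[
| \langle \bbE[K_r \mid \calG] \rangle_\psi |
\leq c_r (1 + 2 \cdot 16^r) \langle B \rangle_\psi
\leq 6 \cdot 64^r \langle B \rangle_\psi.
\]
By \eqref{eq:probabilities}, the contribution of $\calG$ has modulus at most $6 \, r! \, (64 \alpha)^r \langle B \rangle_\psi$.
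Adding the two contributions gives the claim.
\end{proof}

\subsection{Conjugation}

From now on we use the parameters
\begin{equation}
\label{eq:parameters}
\beta_0 := \frac{n}{16000 \, m^3 \sqrt{M}}, \quad
\theta := 1000 \, \alpha \beta_0 = \frac{1}{16 \, m \sqrt{M}}.
\end{equation}
We have $M \geq d^2$ and $\theta \mu \beta_0 = 1/256000$, so they satisfy
\begin{equation}
\label{eq:smallness}
64 \alpha \beta_0 \leq \tfrac{1}{2}, \quad
4 \theta d \leq \tfrac{1}{4}, \quad
12 \theta \mu \beta_0 \leq \tfrac{1}{4}.
\end{equation}

\begin{corollary}
\label{cor:conjugation}
Let $Q$ be either $1$ or $P$.
For real $s$ with $|s| \leq \beta_0$ and every vector $\psi$,
\[
| \langle e^{s h} Q H e^{- s h} - Q H \rangle_\psi | \leq \theta \langle B \rangle_\psi.
\]
\end{corollary}

\begin{proof}
Expand $e^{s h} Q H e^{- s h} = \sum_{r \geq 0} s^r \ad_h^r(Q H) / r!$ and apply Proposition~\ref{prop:iterated}.
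By \eqref{eq:smallness} we have $7 \sum_{r \geq 1} (64 \alpha \beta_0)^r \leq 896 \, \alpha \beta_0 \leq \theta$.
\end{proof}

\section{The ground state energy}
\label{sec:energy}

In this section we compare the lowest eigenvalue of $H$ with the lower bound $- \varepsilon$ for the frozen operators $h$, and then bound $M$.
We weight a ground state by $e^{- \beta h / 2}$, in the manner of Combes and Thomas \cite{coth73}, and average over the vector $x$, as in coherent state estimates \cite{lie73}.

\subsection{A differential inequality}

Let $- E$ be the lowest eigenvalue of $H$, let $\varphi$ be a corresponding unit eigenvector, and assume that $E \geq 0$.
Denote by $\diff x$ the invariant probability measure on the unit sphere of $\bbC^d$.
For $\beta \geq 0$ we define
\begin{equation}
\label{eq:functions}
\begin{gathered}
Z(\beta) := \int \langle e^{- \beta h} \rangle_\varphi \, \diff x, \quad
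p(\beta) := \int \langle P e^{- \beta h} \rangle_\varphi \, \diff x, \\
J(\beta) := \int \! \int_0^1 \langle e^{- (1 - t) \beta h} P H e^{- t \beta h} \rangle_\varphi \, \diff t \, \diff x.
\end{gathered}
\end{equation}
We have $Z > 0$ and $0 \leq p \leq Z$.
An integration by parts, carried out in Lemma~\ref{lem:parts}, shows that
\begin{equation}
\label{eq:parts}
(\beta^d p)' = \beta^{d - 1} Z - \beta^d J.
\end{equation}
In particular $J$ is real.
If $H$ commuted with $h$ we would have $J = - E p$.
We now bound the difference.

\begin{lemma}
\label{lem:J}
For $0 \leq \beta \leq \beta_0$ we have $|J + E p| \leq 4 \theta (3 \mu Z - Z')$.
\end{lemma}

\begin{proof}
Fix $x$ and put $\psi := e^{- \beta h / 2} \varphi$.
For $Q \in \{1, P\}$ and $0 \leq t \leq 1$ let
\[
a_Q(t) := \langle e^{- (1 - t) \beta h} Q H e^{- t \beta h} \rangle_\varphi
= \langle e^{(t - 1/2) \beta h} Q H e^{- (t - 1/2) \beta h} \rangle_\psi.
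\]
By Corollary~\ref{cor:conjugation}, each $a_Q(t)$ is within $\theta \langle B \rangle_\psi$ of $\langle Q H \rangle_\psi$.
On the other hand, the equation $H \varphi = - E \varphi$ gives $a_Q(0) = - E \langle Q \rangle_\psi$.

Taking $Q = 1$ and using $E \geq 0$, we get $\langle H \rangle_\psi \leq \theta \langle B \rangle_\psi$.
Since $B = H + h + 3 \mu$ and $\theta \leq 1/2$, this implies
\[
\langle B \rangle_\psi \leq 2 \langle h + 3 \mu \rangle_\psi.
\]
Taking $Q = P$ we then get
\[
| a_P(t) + E \langle P \rangle_\psi | \leq 2 \theta \langle B \rangle_\psi \leq 4 \theta \langle h + 3 \mu \rangle_\psi.
\]
Now integrate over $t$ and $x$, and note that $\int \langle h \rangle_\psi \, \diff x = - Z'(\beta)$.
\end{proof}

\begin{lemma}
\label{lem:differential}
The function $g(\beta) := \beta^d e^{- E \beta} (p - 4 \theta Z)$ satisfies
\[
g'(\beta) \geq \tfrac{1}{2} \beta^{d - 1} e^{- E \beta} Z(\beta), \quad 0 \leq \beta \leq \beta_0.
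\]
\end{lemma}

\begin{proof}
Using \eqref{eq:parts} we compute
\[
e^{E \beta} g' = \beta^{d - 1} Z - \beta^d (J + E p) - 4 \theta \left( d \beta^{d - 1} Z + \beta^d Z' - E \beta^d Z \right).
\]
When we insert the bound of Lemma~\ref{lem:J} the terms containing $Z'$ cancel, and we are left with
\[
e^{E \beta} g' \geq \beta^{d - 1} Z \, (1 - 12 \theta \mu \beta - 4 \theta d + 4 \theta E \beta).
\]
The last factor is at least $1/2$ by \eqref{eq:smallness}.
\end{proof}

\subsection{Removing one site}
\label{sec:removing}

Integrating this inequality gives a recursion for $f$.

\begin{proposition}
\label{prop:recursion}
For all $1 \leq m \leq n \leq n_0$ we have
\[
f(m, n) \leq f(m - 1, n - 1) + 48000 \, d \sqrt{M} \, \frac{m^3}{n}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:parameters} it suffices to show that $E \leq \varepsilon + 3 d / \beta_0$, and we may assume $E > \varepsilon$.
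Since $g(0) = 0$ and $p \leq Z$, Lemma~\ref{lem:differential} gives
\begin{equation}
\label{eq:integrated}
\frac{1}{2} \int_0^{\beta_0} \beta^{d - 1} e^{- E \beta} Z(\beta) \, \diff \beta \leq \beta_0^d \, e^{- E \beta_0} Z(\beta_0).
\end{equation}
We have $h \geq - \varepsilon$ for every $x$, so the function $e^{- \varepsilon \beta} Z(\beta)$ is non-increasing.
For $\beta \leq \beta_0 / 2$ this yields
\[
e^{- E \beta} Z(\beta) \geq e^{(E - \varepsilon) \beta_0 / 2} \, e^{- E \beta_0} Z(\beta_0).
\]
Restricting the integral in \eqref{eq:integrated} to $[0, \beta_0 / 2]$, we find
\[
e^{(E - \varepsilon) \beta_0 / 2} \leq 2 d \cdot 2^d \leq 4^d.
\]
Hence $(E - \varepsilon) \beta_0 \leq 2 d \log 4 \leq 3 d$.
\end{proof}

\subsection{Closing the estimate}

The recursion contains only the square root of $M$, and this is what allows us to bound $M$.
Put $C_0 := 48000^2$.

\begin{theorem}
\label{thm:garding}
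For $1 \leq m \leq n$, every star Hamiltonian $H$ of type $(m, n)$ satisfies
\[
H \geq - C_0 \frac{d^2 m^4}{n}.
\]
\end{theorem}

\begin{proof}
Fix $n_0$ and let $M$ be as in Section~\ref{sec:constant}.
Let $1 \leq m \leq n \leq n_0$.
We apply Proposition~\ref{prop:recursion} $m$ times and use $f(0, n - m) = 0$.
Since $l / (n - m + l) \leq m / n$ for $1 \leq l \leq m$, we obtain
\[
f(m, n) \leq \sqrt{C_0 M} \, d \sum_{l = 1}^m \frac{l^3}{n - m + l} \leq \sqrt{C_0 M} \, d \, \frac{m^4}{n}.
\]
The number $\sqrt{C_0 M} \, d$ is at least $d^2$, so the minimality of $M$ gives $M \leq \sqrt{C_0 M} \, d$.
As $M$ is finite, we conclude that $M \leq C_0 d^2$.
This bound does not depend on $n_0$, which proves the theorem.
\end{proof}

We have made no attempt to optimize the value of $C_0$.

\section{Separability of marginals}
\label{sec:marginals}

In this last section we return from witnesses to states.

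\subsection{The upper bound}

The estimate announced in the introduction holds even if we average only over the sets which contain a given site.

\begin{theorem}
\label{thm:monogamy}
Let $2 \leq k \leq N$ and let $\rho$ be any state on $(\bbC^d)^{\otimes N}$.
For every $i \in [N]$ we have
\[
\binom{N - 1}{k - 1}^{-1} \sum_{|S| = k, \ i \in S} \delta(\rho_S) \leq 2 C_0 \frac{d^2 (k - 1)^4}{N - 1}.
\]
The same bound holds for the average of $\delta(\rho_S)$ over all $k$-element subsets of $[N]$.
\end{theorem}

\begin{proof}
For each $S$ containing $i$, Lemma~\ref{lem:duality} provides a witness $W_S$ supported in $S$ with $\delta(\rho_S) = - 2 \tr(\rho W_S)$.
The average $H$ of these witnesses is a star Hamiltonian of type $(k - 1, N - 1)$ with common site $i$.
The left-hand side equals $- 2 \tr(\rho H)$, so Theorem~\ref{thm:garding} applies.
The last claim follows by averaging over $i$.
\end{proof}

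There is an equivalent formulation for dense local Hamiltonians.

\begin{corollary}
Let $2 \leq k \leq N$ and $H = \binom{N}{k}^{-1} \sum_{|S| = k} H_S$, where $H_S$ is Hermitian, supported in $S$, and of norm at most one.
Let $c_S$ be the minimum of $\langle H_S \rangle_\xi$ over the product vectors.
Then
\[
H \geq \binom{N}{k}^{-1} \sum_{|S| = k} c_S - 2 C_0 \frac{d^2 (k - 1)^4}{N - 1}.
\]
In particular, if a single product vector attains all the $c_S$, then its energy is within $O(d^2 k^4 / N)$ of the ground state energy.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:no-centre} and Theorem~\ref{thm:garding} to the witnesses $(H_S - c_S)/2$.
\end{proof}

\subsection{Optimality}

Three familiar states give lower bounds.

\begin{proposition}
\label{prop:lower}
Let $2 \leq k \leq N$.
\begin{enumerate}
\item There is a state for which the average of $\delta(\rho_S)$ over $|S| = k$ is at least $\frac{1}{8} \min \{ 1, k^2 / N \}$.
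\item If $d$ divides $N$, there is a state for which this average is at least $(d - 1)/(N - 1)$.
\item If $N$ is even, there is a state with $\delta(\rho_S) \geq 1/(N - 1)$ for every $S$ with $|S| = k$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we use the first part of Lemma~\ref{lem:duality}.

(1) Place the maximally entangled state $\Phi$ on $\lfloor N/2 \rfloor$ disjoint pairs of sites.
Since $1 - 2 \Phi$ is a witness, $\delta(\rho_S) \geq 1$ whenever $S$ contains one of these pairs.
Let $Y$ be the number of pairs contained in a uniform $k$-element set.
Then
\[
\lambda := \bbE Y = \left\lfloor \frac{N}{2} \right\rfloor \frac{k (k - 1)}{N (N - 1)} \geq \frac{k^2}{4 N}, \quad
\bbE [Y (Y - 1)] \leq \lambda^2.
\]
By Cauchy--Schwarz, $\bbP(Y \geq 1) \geq \lambda^2 / \bbE[Y^2] \geq \lambda / (1 + \lambda) \geq \frac{1}{2} \min \{1, \lambda\}$.

(2) Divide the sites into blocks of size $d$ and place the totally antisymmetric state on each block.
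The flip of two sites is a witness, with expectation $-1$ if they lie in the same block.
Two distinct random sites do so with probability $(d - 1)/(N - 1)$.

(3) Take the uniform superposition of all strings in $\{0, 1\}^N$ with $N/2$ ones.
On any two sites the operator
\[
|00\rangle\langle 00| + |11\rangle\langle 11| - |01\rangle\langle 10| - |10\rangle\langle 01|
\]
is a witness, by the inequality between arithmetic and geometric means.
Its expectation is $\frac{N - 2}{2 (N - 1)} - \frac{N}{2 (N - 1)} = - \frac{1}{N - 1}$.
\end{proof}

Together, Theorem~\ref{thm:monogamy} and Proposition~\ref{prop:lower} show that, for fixed $d, k \geq 2$, the largest possible average distance of the $k$-body marginals from the separable states is of order exactly $1/N$.

\appendix

\section{Overlaps of random subsets}
\label{sec:overlaps}

Here we verify the bounds \eqref{eq:probabilities}.
Let $S_0, \dots, S_r$ be independent uniform $m$-element subsets of $[n]$.
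Put $\alpha = m^2 / n$ and $t_i := |S_i \cap (S_0 \cup \dots \cup S_{i - 1})|$.
Recall that $\calC$ is the event that $t_1, \dots, t_r \geq 1$, and $\calG$ is the event that $t_1 = \dots = t_r = 1$.

\begin{lemma}
\label{lem:overlaps}
We have $\bbP(\calG) \leq r! \, \alpha^r$ and $\bbP(\calC \setminus \calG) \leq r^2 \, r! \, \alpha^{r + 1}$.
\end{lemma}

\begin{proof}
Condition on $S_0, \dots, S_{i - 1}$, whose union has at most $i m$ elements.
A given site belongs to $S_i$ with probability $m / n$, and two given sites both belong to it with probability at most $(m / n)^2$.
Hence the conditional probability of $t_i \geq 1$ is at most $i \alpha$, and that of $t_i \geq 2$ is at most $(i \alpha)^2$.
Multiplying these bounds gives $\bbP(\calG) \leq \bbP(\calC) \leq r! \, \alpha^r$.
In the same way, the probability that $\calC$ occurs with $t_i \geq 2$ is at most $i \alpha \cdot r! \, \alpha^r$.
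Summing over $i$ gives the second claim.
\end{proof}

\section{An integration by parts}
\label{sec:parts}

Here we prove the identity \eqref{eq:parts}.
It holds for any Hermitian operator $H$ and any vector $\varphi$.

\begin{lemma}
\label{lem:parts}
The functions defined in \eqref{eq:functions} satisfy $(\beta^d p)' = \beta^{d - 1} Z - \beta^d J$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\{e_a\}$ at the site $0$.
Write $\varphi = \sum_a e_a \otimes \varphi_a$ and $H_{a b} = \langle e_a | H | e_b \rangle$.
For $z \in \bbC^d$ define
\[
h(z) := \sum_{a, b} \overline{z}_a z_b H_{a b}, \quad
F_b(z) := \sum_a z_a \langle \varphi_a, e^{- h(z)} \varphi_b \rangle.
\]
If $z = \sqrt{\beta} \, x$ with $\| x \| = 1$, then $h(z) = \beta h$, where $h$ is the operator associated with $x$.
Duhamel's formula gives
\[
\frac{\partial}{\partial z_b} e^{- h(z)} = - \int_0^1 e^{- (1 - t) h(z)} \Big( \sum_c \overline{z}_c H_{c b} \Big) e^{- t h(z)} \, \diff t.
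\]
Therefore
\[
\begin{gathered}
\sum_b \frac{\partial F_b}{\partial z_b} = \langle e^{- \beta h} \rangle_\varphi - \beta \int_0^1 \langle e^{- (1 - t) \beta h} P H e^{- t \beta h} \rangle_\varphi \, \diff t, \\
\sum_b \overline{z}_b F_b = \beta \langle P e^{- \beta h} \rangle_\varphi.
\end{gathered}
\]
The divergence theorem on the ball of radius $R$ reads
\[
\int_{\| z \| \leq R} \sum_b \frac{\partial F_b}{\partial z_b} \, \diff V = \frac{1}{2 R} \int_{\| z \| = R} \sum_b \overline{z}_b F_b \, \diff A.
\]
Let $\omega$ be the volume of the unit ball of $\bbC^d$.
Then $\diff V = \omega d \cdot \beta^{d - 1} \, \diff \beta \, \diff x$, and the sphere of radius $R$ has area $2 \omega d \cdot R^{2 d - 1}$.
Dividing by $\omega d$ we obtain
\[
\int_0^{R^2} \beta^{d - 1} \big( Z(\beta) - \beta J(\beta) \big) \, \diff \beta = R^{2 d} p(R^2).
\]
Differentiating with respect to $R^2$ gives the identity.
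\end{proof}

\end{document}
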